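# The Kahn–Sujatha localisation theorem by localising in two orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn and Sujatha proved that a functor induces an equivalence of localised categories if the categories of resolutions of objects, arrows and composable pairs are respectively simply connected, connected and nonempty. We give a short proof that uses only the universal property of localisation. The two localised categories are obtained from one category by inverting the same two classes of arrows, in opposite orders. The proof also works for resolutions by zigzags of any fixed shape. This removes the two-out-of-three hypothesis from a second theorem of Kahn and Sujatha.

## 1. Introduction

### 1.1. The theorem

All categories are small relative to some universe, and we assume the axiom of choice. Write $\Delta^n$ for the ordered set $\{0<\dots<n\}$. Connected categories are nonempty. A category is *simply connected* if inverting all its arrows gives a category equivalent to the point.

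Let $T:\mathcal C\to\mathcal D$ be a functor. Let $S\subset\mathcal C$ and $S'\subset\mathcal D$ be classes of arrows that contain the identities and are closed under composition, with $T(S)\subseteq S'$. Then $T$ induces a functor
$$\bar T:S^{-1}\mathcal C\longrightarrow S'^{-1}\mathcal D .$$

For $x:\Delta^n\to\mathcal D$, the category $I_x$ of *resolutions* of $x$ is defined as follows.

- An object is a functor $y:\Delta^n\to\mathcal C$ together with a natural transformation $s:x\Rightarrow Ty$ with components in $S'$.
- A morphism $(y,s)\to(y',s')$ is a natural transformation $\sigma:y\Rightarrow y'$ with components in $S$ such that $s'=T\sigma\circ s$.

**Theorem 1** (Kahn–Sujatha, the "simplicial theorem" [KS, §2.3]). *Suppose that*

- **(0)** *$I_x$ is simply connected for every object $x$ of $\mathcal D$;*
- **(1)** *$I_x$ is connected for every arrow $x$ of $\mathcal D$;*
- **(2)** *$I_x$ is nonempty for every composable pair $x$ of arrows of $\mathcal D$.*

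*Then $\bar T$ is an equivalence of categories.*

### 1.2. Previous work

The original proof [KS, §§2.4–2.5] constructs a quasi-inverse by hand. It attaches a morphism of $S^{-1}\mathcal C$ to each arrow of $\mathcal D$ and each pair of resolutions of its ends. It then follows the dependence on these resolutions through the verifications of functoriality, invertibility and naturality.

Kahn and Maltsiniotis [KM] placed conditions (0)–(2) in their theory of derivability structures, where they also yield absolute derived functors. The introduction of [KS] announces a different proof of Theorem 1 for that paper. I have not been able to examine the full text of [KM], so the step-by-step comparison in §3 is with [KS].

There are also homotopical arguments, which use stronger hypotheses. If $I_x$ is weakly contractible for chains $x$ of every length, then Quillen's Theorem A shows that $T$ induces a levelwise weak equivalence of Rezk nerves. It therefore induces an equivalence of $\infty$-categorical localisations, by Barwick–Kan [BK] or Mazel-Gee [MG]. Arakawa and Cnossen [AC] give a short $\infty$-categorical proof of Mazel-Gee's theorem. In the same spirit, Hinich's Key Lemma [H, 1.3.6] says that a functor with weakly contractible fibres over all chains is an $\infty$-localisation. His proof uses complete Segal spaces. Related connectivity conditions on functors between ordinary categories are studied by Kaledin [K, §4.2.1].

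### 1.3. What is new

Section 2 proves Theorem 1 under exactly its original hypotheses. It uses no homotopy theory and no result of the papers above. It rests on two observations.

1. All resolutions form one category, with a class $V$ of vertical arrows and a class $H$ of horizontal arrows. Inverting $V$ gives $\mathcal D$ and turns $H$ into $S'$. Inverting $H$ gives $\mathcal C$ and turns $V$ into $S$.
2. By (0), a functor that inverts $V$ can be replaced by one that sends $V$ to identities. After that replacement, different resolutions give equal values, so there are no comparison isomorphisms to follow.

The category of resolutions with its two projections is a known device: Hinich uses it for model categories in [H, 1.3.7]. Our Lemma 2 is an elementary, truncated analogue of his Key Lemma, in which $V$ need not contain all arrows of the fibres. The contribution here is the resulting short proof of Theorem 1.

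Section 4 gives two by-products. Theorem 3 extends Theorem 1 to zigzags and removes a hypothesis from the theorem of [KS, §5.5]. Corollary 4 gives a short proof of the known existence theorem for derived functors.

## 2. The proof

For a class $W$ of arrows of $\mathcal A$, let $\operatorname{Fun}_W(\mathcal A,\mathcal E)$ be the full subcategory of $\operatorname{Fun}(\mathcal A,\mathcal E)$ formed by the functors that invert $W$. The universal property of localisation identifies it with $\operatorname{Fun}(W^{-1}\mathcal A,\mathcal E)$ [GZ, I.1]. We write $u^*$ for precomposition with a functor $u$.

**Lemma 2.** *Let $p:\mathcal R\to\mathcal D$ be a functor. Let $V$ be a subcategory of $\mathcal R$ that contains all objects and whose arrows $p$ sends to identities. For $x:\Delta^n\to\mathcal D$, let $L_x$ be the category of lifts of $x$ to $\mathcal R$ and natural transformations with components in $V$. If the categories $L_x$ satisfy (0), (1) and (2), then for every $\mathcal E$ the functor*
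$$p^*:\operatorname{Fun}(\mathcal D,\mathcal E)\longrightarrow\operatorname{Fun}_V(\mathcal R,\mathcal E)$$
*is an equivalence.*

*Proof.* Call a functor on $\mathcal R$ *strict* if it sends the arrows of $V$ to identities.

*(a) Every functor $G$ that inverts $V$ is isomorphic to a strict one.* The category $V$ is the disjoint union of the $L_d$, for $d$ an object of $\mathcal D$. By (0), the restriction of $G$ to each $L_d$ is isomorphic to a constant functor. Choosing such isomorphisms gives one isomorphism $\theta_r$ with source $G(r)$ for each object $r$ of $\mathcal R$. The conjugate functor, which sends $a:r\to r'$ to $\theta_{r'}G(a)\theta_r^{-1}$, is strict.

*(b) Every strict functor $G$ equals $Fp$ for a unique functor $F$.* Let $x$ be an object or an arrow of $\mathcal D$. By strictness, $G$ takes the same value on two lifts of $x$ joined by a morphism of $L_x$. By (0) and (1), $L_x$ is connected, so $G$ takes exactly one value on the lifts of $x$. We must take this value as $F(x)$. Then $F$ respects sources, targets and identities because objects and arrows lift. It respects composition because composable pairs lift, by (2).

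So $p^*$ is essentially surjective. A natural transformation $F_0p\Rightarrow F_1p$ is a functor $\mathcal R\to\mathcal E^{\Delta^1}$, which is strict because $F_0p$ and $F_1p$ are. By (b), it descends uniquely to a natural transformation $F_0\Rightarrow F_1$. So $p^*$ is fully faithful. ∎

**Proof of Theorem 1.** Let $\mathcal R$ be the category whose objects are the triples $(d,s,c)$ with $s:d\to Tc$ in $S'$. A morphism $(d,s,c)\to(d',s',c')$ is any pair $(f:d\to d',\ g:c\to c')$ with $s'f=T(g)s$. Let
$$\mathcal D\xleftarrow{\ p\ }\mathcal R\xrightarrow{\ q\ }\mathcal C$$
be the projections. Define $i:\mathcal C\to\mathcal R$ by $i(c)=(Tc,1,c)$ and $i(g)=(Tg,g)$, so that $pi=T$ and $qi=1$. Consider the two classes of arrows of $\mathcal R$
$$V=\{(1,g): g\in S\},\qquad H=\{(f,1): f\in S'\}.$$
Fix a category $\mathcal E$.

*Step 1: inverting $V$ gives $\mathcal D$.* By definition $L_x=I_x$. So $p^*:\operatorname{Fun}(\mathcal D,\mathcal E)\to\operatorname{Fun}_V(\mathcal R,\mathcal E)$ is an equivalence by Lemma 2.

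*Step 2: inverting $H$ gives $\mathcal C$.* The arrows $(s,1):(d,s,c)\to(Tc,1,c)$ lie in $H$ and form a natural transformation $\eta:1\Rightarrow iq$. Also $q$ inverts $H$, and $qi=1$. So $q^*:\operatorname{Fun}(\mathcal C,\mathcal E)\to\operatorname{Fun}_H(\mathcal R,\mathcal E)$ is an equivalence with quasi-inverse $i^*$.

*Step 3: $p(H)=S'$ and $q(V)=S$.* An arrow $f:d\to d'$ of $S'$ is the image of $(f,1):(d,sf,c)\to(d',s,c)$, where $s$ is any resolution of $d'$. An arrow $g:c\to c'$ of $S$ is the image of $(1,g):(Tc,1,c)\to(Tc,Tg,c')$.

By Step 3, a functor $F$ inverts $S'$ if and only if $Fp$ inverts $H$, and a functor $K$ inverts $S$ if and only if $Kq$ inverts $V$. So the equivalences of Steps 1 and 2 restrict to equivalences
$$\operatorname{Fun}_{S'}(\mathcal D,\mathcal E)\xrightarrow{\ p^*\ }\operatorname{Fun}_{V\cup H}(\mathcal R,\mathcal E)\xrightarrow{\ i^*\ }\operatorname{Fun}_S(\mathcal C,\mathcal E).$$
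Their composite is $T^*$. Hence $\bar T^*$ is an equivalence for every $\mathcal E$.

The usual Yoneda argument finishes the proof. Essential surjectivity of $\bar T^*$ gives a functor $U$ with $U\bar T\cong1$. Full faithfulness turns $\bar TU\bar T\cong\bar T$ into $\bar TU\cong 1$. ∎

## 3. Comparison with the original proof

Both proofs use (0) for objects, (1) for arrows and (2) for composition. The saving is in the verifications around these three uses.

| In [KS, §§2.4–2.5] | Here |
|---|---|
| Transition isomorphisms $\gamma_{c,c'}$, morphisms $\varphi_f(c_1,c_0,g)$, and a computation showing independence of $g$ | One conjugation, after which the values are equal |
| A change-of-resolution formula, invoked five times | Not needed |
| Functoriality for special resolutions, then transferred to all others | A composable pair lifts |
| Invertibility of $\varphi_f$ for $f\in S'$, by reduction to the case of an identity arrow | The equality $p(H)=S'$ |
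| Construction of two isomorphisms for the quasi-inverse, each with a naturality check | Formal consequences of Lemma 2(b) and Step 2 |

The only naturality to be checked in §2 is that of $\eta$. It is the equation $s'f=T(g)s$ that defines the morphisms of $\mathcal R$.

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### 4.1. Resolutions by zigzags

Fix $k\ge1$ and an orientation of each edge of the path with vertices $0,\dots,k$. For $x:\Delta^n\to\mathcal D$, define a category $Z_x$ as follows. An object is a functor $y:\Delta^n\to\mathcal C$ together with a zigzag
$$x=u_0\ \text{—}\ u_1\ \text{—}\ \cdots\ \text{—}\ u_k=Ty$$
of natural transformations with components in $S'$, oriented as prescribed. A morphism consists of a transformation $\sigma:y\Rightarrow y'$ with components in $S$ and a commutative ladder between the zigzags. The rungs $u_j\Rightarrow u'_j$ of the ladder have components in $S'$. The first rung is $1_x$ and the last is $T\sigma$.

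**Theorem 3.** *If the categories $Z_x$ satisfy (0), (1) and (2), then $\bar T$ is an equivalence.*

For $k=1$ this is Theorem 1 or its dual. The shape $x\leftarrow u\to Ty$ is treated in [KS, §5.5] under the additional hypothesis that $s\in S'$ and $st\in S'$ imply $t\in S'$. That hypothesis is therefore unnecessary.

*Proof.* Let an object of $\mathcal R$ now be an object $c$ of $\mathcal C$ together with a zigzag in $S'$ of the given shape, with vertices $u_0,\dots,u_k=Tc$. A morphism is an arrow $g$ of $\mathcal C$ together with any commutative ladder in $\mathcal D$ whose last rung is $Tg$. Let $p$ and $q$ be the projections to $u_0$ and $c$. Let $i(c)$ be the zigzag of identities at $Tc$. Again $pi=T$ and $qi=1$.

Among the morphisms with all rungs in $S'$, let $V$ consist of those whose first rung is an identity and for which $g\in S$. Let $H$ consist of those for which $g$ is an identity. We check the three steps of §2.

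*Step 1.* We have $L_x=Z_x$, so Lemma 2 applies.

*Step 2.* Let $m_j:\mathcal R\to\mathcal R$ replace $u_0,\dots,u_{j-1}$ by $u_j$ and the first $j$ edges by identities. Then $m_0=1$ and $m_k=iq$. For $j<k$, take the edge between $u_j$ and $u_{j+1}$ as the rungs $0,\dots,j$, and take identities for the other rungs and for $g$. This defines a natural transformation between $m_j$ and $m_{j+1}$, in the direction of that edge, with components in $H$. Hence $G\cong Giq$, naturally in $G\in\operatorname{Fun}_H(\mathcal R,\mathcal E)$. So $q^*$ and $i^*$ are again quasi-inverse.

*Step 3.* Let $f:d\to d'$ be in $S'$. If the first edge points away from $u_0$, choose a zigzag starting at $d'$. Otherwise choose one starting at $d$. Composing its first edge with $f$ gives a second zigzag. The two are joined by the arrow of $H$ with first rung $f$ and all other rungs identities. Thus $p(H)=S'$.

Let $g:c\to c'$ be in $S$. If the last edge points towards $u_k$, take the zigzag $i(c)$. Otherwise take $i(c')$. Composing its last edge with $Tg$ gives a second zigzag. The two are joined by the arrow of $V$ given by $g$, with identities as all rungs but the last. Thus $q(V)=S$.

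The conclusion follows from these three steps as in §2. ∎

### 4.2. Derived functors

Let $Q:\mathcal D\to S'^{-1}\mathcal D$ be the localisation functor. The following result is due to Kahn and Maltsiniotis [KM] and was announced in [KS].

**Corollary 4.** *Assume the hypotheses of Theorem 1, and let $F:\mathcal D\to\mathcal E$ be a functor such that $FT$ inverts $S$. Then $F$ has a left Kan extension along $Q$, and every functor $\mathcal E\to\mathcal E'$ preserves it.*

*Proof.* We use the notation of §2. Let $X,Y:\mathcal D\to\mathcal E$ be functors, with $Y$ inverting $S'$. Restriction along $T$ is the composite
$$\operatorname{Nat}(X,Y)\xrightarrow{\ p^*\ }\operatorname{Nat}(Xp,Yp)\xrightarrow{\ i^*\ }\operatorname{Nat}(XT,YT).\tag{$*$}$$
The first map is bijective by Lemma 2. The second has the inverse
$$\beta\longmapsto (Yp\eta)^{-1}\circ\beta q\circ Xp\eta,$$
by naturality and the identity $\eta i=1$. So $(*)$ is bijective.

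By Theorem 1, there are a functor $Y_0$ inverting $S'$ and an isomorphism $FT\cong Y_0T$. By $(*)$, this isomorphism is $\alpha T$ for some $\alpha:F\Rightarrow Y_0$. For every $Y$ inverting $S'$, the bijections $(*)$ identify
$$-\circ\alpha:\operatorname{Nat}(Y_0,Y)\longrightarrow\operatorname{Nat}(F,Y)$$
with composition by the isomorphism $\alpha T$. So this map is bijective, which is the universal property of the left Kan extension.

The last argument used only that $Y_0$ inverts $S'$ and that $\alpha T$ is invertible. Both properties survive composition with any functor $\mathcal E\to\mathcal E'$. ∎
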